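# ℓ²-BETTI NUMBERS AND GROUP MEASURE SPACE DECOMPOSITIONS FOR WEAKLY COMPACT ACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\curvearrowright X$ be a free ergodic weakly compact action of a properly proximal group. We show that every group measure space decomposition of $L^\infty X\rtimes\Gamma$ comes from a group having the same $\ell^2$-Betti numbers as $\Gamma$, in all degrees. If one of these numbers is non-zero, then the group measure space Cartan subalgebra is unique up to unitary conjugacy. Uniqueness also follows from non-vanishing bounded cohomology in any degree, with mixing coefficients. No weak amenability, exactness or property (T) is assumed.

## §1. Introduction

This note deals with the conjecture of Popa and Vaes that a non-zero $\ell^2$-Betti number, in any degree, forces uniqueness of the Cartan subalgebra ([PV2]; see also [I2]). All groups are countably infinite and all actions preserve a standard probability measure. Our main result is the following.

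**Theorem 1.1.** *Let $\Gamma$ be a properly proximal group and $\Gamma\curvearrowright X$ a free ergodic weakly compact action. Assume that $L^\infty X\rtimes\Gamma=L^\infty Y\rtimes\Lambda$, where $\Lambda\curvearrowright Y$ is an arbitrary free ergodic action of an arbitrary group. Then*
$$\beta_n^{(2)}(\Lambda)=\beta_n^{(2)}(\Gamma)\quad\text{for all } n .$$
*Moreover, $L^\infty Y$ is unitarily conjugate to $L^\infty X$, so that the actions are orbit equivalent, whenever one of the following holds:*

*(a) $\beta_n^{(2)}(\Gamma)\neq0$ for some $n$.*

*(b) $H^n_b(\Gamma,\pi)\neq 0$ for some $n$ and some mixing unitary representation $\pi$.*

*(c) $\Gamma$ is finitely generated and $\Gamma\curvearrowright X$ has cost $>1$.*

The definitions are recalled in §2. Compact actions, and in particular profinite ones, are weakly compact. Properly proximal groups include non-amenable bi-exact groups, non-elementary convergence groups, lattices in non-compact semisimple Lie groups and many groups of non-positive curvature ([BIP], [HHL]).

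In [P1], Popa proved the solidity of free group factors by combining a deformation with a spectral gap coming from the coarse bimodule. He suggested that such arguments might also reach Cartan subalgebras. They did so in [OP1] and [PV2], with weak amenability as an additional input. Boutonnet, Ioana and Peterson extended these results to weakly amenable properly proximal groups. Without weak amenability, they proved uniqueness among *weakly compact* Cartan subalgebras ([BIP]). In Theorem 1.1 nothing is assumed about the second action.

For $\ell^2$-Betti numbers, the general results we know of concern degree one, where a cocycle supplies a deformation. The closest is Ioana's theorem that compact actions of groups with $\beta_1^{(2)}>0$ have a unique group measure space Cartan subalgebra ([I1]). Ding proved the conjecture in degree one for weakly amenable groups ([D1]). Zhao recently proved uniqueness for Bernoulli actions of all non-amenable groups ([Z]), where the deformation comes from the action. For group factors, in contrast, the $\ell^2$-Betti numbers are not invariants ([OA]), nor is their vanishing ([Sh]).

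We do not obtain the full conjecture (see §5). However, half of our argument holds for all groups, all actions and all Cartan subalgebras. Call an $M$-bimodule *weakly coarse* if it is weakly contained in $L^2M\otimes L^2M$, that is, if it defines a representation of $M\otimes_{\min}M^{op}$.

**Theorem 1.2.** *Let $\Gamma\curvearrowright X$ be any free ergodic action, $A=L^\infty X$, and let $B$ be a Cartan subalgebra of $M=A\rtimes\Gamma$. Assume that some weakly coarse $M$-bimodule contains an $A$-central vector and a $B$-central vector which are not orthogonal. If one of (a), (b), (c) holds, then $B$ is unitarily conjugate to $A$.*

To produce such a bimodule when $M=B\rtimes\Lambda$, we use two facts about the decomposition $L^2M=\bigoplus_\lambda L^2(B)v_\lambda$.

(1) If the vectors witnessing weak compactness of $A$ are cut into their $\Lambda$-homogeneous components, then these components cannot all escape to infinity in $\Gamma$. Otherwise they would give an invariant state forbidden by proper proximality.

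(2) The correlation of homogeneous elements with $A$ is dominated by a coefficient of a $B$-central vector in a weakly coarse bimodule. This vector is built from the absolute values of the Fourier coefficients of projections in $A$.

Theorem 1.2 is then proved as follows. The bimodule gives a mean on each $\Gamma$-orbit which is moved only boundedly along the Fourier supports of all unitaries of $B$. If $B$ is not conjugate to $A$, these supports go to infinity. Sampling from approximations of the mean yields equivariant random maps $\Gamma\to\Gamma$ that send many translates of a given simplex to one and the same simplex. Such maps are homotopic to the identity and have images of small dimension, which rules out (a). They rule out (b) and (c) for similar reasons.

Fact (1) uses the comultiplication of [PV1] and a weak compactness argument modeled on [OP1] and [BIP]. Proper proximality and comultiplication were also combined, for Bernoulli actions, in [D2]. The random maps are inspired by the Poisson–Voronoi tessellations with large walls of [FMW]. The resulting vanishing theorem belongs to the line of [CG], [ST], [BFS], [T2] and, for bounded cohomology, [MS].

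## §2. Two lemmas

Throughout, $A=L^\infty(X,\mu)$ and $M=A\rtimes\Gamma$, with canonical unitaries $u_g$ and $\sigma_g=\operatorname{Ad}u_g$. We let $\ell^\infty\Gamma$ act on $L^2M$ by $f(au_g)=f(g)au_g$. Thus $\delta_g$ acts as $u_ge_Au_g^*$, where $e_A$ is the projection onto $L^2A$. Put
$$\mathcal S=\{f\in\ell^\infty\Gamma \mid f(\cdot\,g)-f\in c_0\Gamma\ \ \forall g\in\Gamma\}.$$
The group $\Gamma$ is *properly proximal* if $\mathcal S/c_0\Gamma$ has no left invariant state ([BIP], [IPR]).

*Weak compactness* of the action (Definition 3.1 in [OP1]) provides unit vectors $\eta_n\in L^2A\otimes L^2A$ such that

$(2.1)$ $\|(a\otimes\bar a)\eta_n-\eta_n\|\to0$ for all $a\in\mathcal U(A)$;

$(2.2)$ $\|(\sigma_g\otimes\sigma_g)\eta_n-\eta_n\|\to 0$ for all $g\in\Gamma$;

$(2.3)$ $\langle(a\otimes1)\eta_n,\eta_n\rangle=\tau(a)$ for all $a\in A$.

Fix an ultralimit and define the state $\varphi(T)=\operatorname{Lim}_n\langle(T\otimes1)\eta_n,\eta_n\rangle$ on $\mathcal B(L^2M)$.

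In this section we are also given a decomposition $M=B\rtimes\Lambda$ with $B$ abelian, with canonical unitaries $v_\lambda$ and $\alpha_\lambda=\operatorname{Ad}v_\lambda$. The unitaries $bv_\lambda$, $b\in\mathcal U(B)$, will be called *homogeneous*. Let $Q_\lambda=v_\lambda e_Bv_\lambda^*$ be the projection onto $L^2(B)v_\lambda$, and put
$$\mathcal E(T)=\sum_\lambda Q_\lambda TQ_\lambda,\qquad T\in\mathcal B(L^2M).$$
Note that $\mathcal E(v^*Tv)=v^*\mathcal E(T)v$ when $v$ is homogeneous.

**Lemma 2.1.** *If $\Gamma$ is properly proximal and the action is weakly compact, then $\varphi(v^*\mathcal E(e_A)v)>0$ for some homogeneous unitary $v$.*

*Proof.* Let $\tilde M=M\overline\otimes L\Lambda$ and let $\Delta:M\to\tilde M$ be the trace preserving embedding given by $\Delta(bv_\lambda)=bv_\lambda\otimes v_\lambda$. Put $\xi_n=(\Delta\otimes1)\eta_n\in L^2\tilde M\otimes L^2A$ and
$$\Psi(T)=\operatorname{Lim}_n\langle T\xi_n,\xi_n\rangle,\qquad T\in\mathcal B(L^2\tilde M).$$
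The restriction of $\Psi$ to $\mathcal B(L^2M)\otimes 1$ is $\psi=\varphi\circ\mathcal E$. Since $\xi_n\in L^2(\Delta(A))\otimes L^2A$, condition (2.3) gives
$$\|x\xi_n\|=\|\xi_nx\|=\|x\|_2,\qquad x\in\tilde M.\tag{2.4}$$

Assume the conclusion fails. The seminorm $x\mapsto\psi(x^*e_Ax)^{1/2}$ on $M$ is dominated by $\|\cdot\|_2$ and vanishes on homogeneous unitaries, so it is zero. Taking $x=u_g^*$, we see that $\psi$ vanishes on $c_0\Gamma$. Hence $\operatorname{Lim}\|k\xi_n\|=0$ for all $k\in c_0\Gamma$.

Let $M_0\subset\tilde M$ be the weakly dense $*$-algebra spanned by the elements $au_g\otimes y$, with $a\in A$, $g\in\Gamma$, $y\in L\Lambda$. If $k\in c_0\Gamma$ and $x\in M_0$, then $kx$ is a finite sum of operators $x'k'$ with $x'\in M_0$, $k'\in c_0\Gamma$. If $f\in\mathcal S$, the commutator of $f$ with a right multiplication by an element of $M_0$ is a finite sum of operators $Rk$, with $R$ a right multiplication and $k\in c_0\Gamma$. So for $T=xfx'$, with $f\in \mathcal S$ and $x,x'\in M_0$, we have
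$$\operatorname{Lim}\|T(\xi_ny)-(T\xi_n)y\|=0,\qquad y\in M_0 .$$
It follows that $\operatorname{Lim}\langle T(\xi_ny),\xi_nw\rangle=\operatorname{Lim}\langle T\xi_n,\xi_nwy^*\rangle$ for every $w\in\mathcal U(\tilde M)$. Letting $y\to w$ in $\|\cdot\|_2$ and using (2.4), we get
$$\operatorname{Lim}\langle T(\xi_nw),\xi_nw\rangle=\Psi(T).$$

Now take $w=\Delta(au_g)$ with $a\in\mathcal U(A)$. By (2.2), $\|(w\otimes\sigma_g)\xi_n-\xi_nw\|\to0$, so that $\Psi(w^*Tw)=\Psi(T)$. By (2.4) this identity extends to all $T$ in the linear span of $\tilde M\mathcal S\tilde M$. Replacing $T$ with $wT$ gives $\Psi(Tw)=\Psi(wT)$. Both sides are linear and $\|\cdot\|_2$-continuous in $w$, whence
$$\Psi(T\Delta(x))=\Psi(\Delta(x)T),\qquad x\in M,\ T\in\operatorname{sp}\tilde M\mathcal S\tilde M .$$

For $v$ homogeneous and $T\in\operatorname{sp}M\mathcal SM$, we have $\Delta(v)^*(T\otimes1)\Delta(v)=v^*Tv\otimes1$. Thus $\psi(v^*Tv)=\psi(T)$. Linearizing as before, we obtain $\psi(Tx)=\psi(xT)$ for all $x\in M$. In particular $\psi(u_gfu_g^*)=\psi(f)$ for all $f\in\mathcal S$, contradicting proper proximality. $\square$

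The second lemma requires no assumption on $\Gamma$ or on its action.

**Lemma 2.2.** *There exist a weakly coarse $M$-bimodule $\mathcal H$ and a $B$-central vector $\zeta\in\mathcal H$ such that, for all $x\in M$, we have $\|x\zeta\|=\|\zeta x\|=\|x\|_2$ and*
$$\langle\mathcal E(e_A)x,x\rangle\le\langle x\zeta,\zeta x\rangle .$$

*Proof.* Let $A_0\subset A$ be a finite dimensional unital $*$-subalgebra, with minimal projections $p_i=\sum_\lambda p_{i,\lambda}v_\lambda$, where $p_{i,\lambda}\in B$. Define
$$r_\lambda=\Big(\sum_i|p_{i,\lambda}|^2\Big)^{1/2}\in B,\qquad \zeta_0=\sum_\lambda r_\lambda Q_\lambda\in L^2(\langle M,e_B\rangle,\operatorname{Tr}).$$
We have $\sum_\lambda r_\lambda^2=\sum_iE_B(p_ip_i^*)=1$ and $\operatorname{Tr}(xQ_\lambda)=\tau(x)$ for $x\in M$. So $\zeta_0$ is a self-adjoint $B$-central vector with $\operatorname{Tr}(x\zeta_0^2)=\tau(x)$. From $v_\lambda\zeta_0v_\lambda^*=\sum_\gamma\alpha_\lambda(r_\gamma)Q_{\lambda\gamma}$ we get, for $x=\sum_\lambda x_\lambda v_\lambda$,
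$$\langle x\zeta_0,\zeta_0x\rangle=\sum_\lambda\tau(|x_\lambda|^2\chi_\lambda),\qquad\text{where }\ \chi_\lambda=\sum_{\gamma\in\Lambda} r_{\lambda\gamma}\,\alpha_\lambda(r_\gamma).$$

The identity $p_i=p_ip_i^*$ reads $p_{i,\lambda}=\sum_\gamma p_{i,\lambda\gamma}\,\alpha_\lambda(p_{i,\gamma})^*$. Cauchy–Schwarz in the index $i$ therefore gives $\sum_i|p_{i,\lambda}|\le\chi_\lambda$. Also, $\tau(|p_{i,\lambda}|)=\|E_B(p_iv_\lambda^*)\|_1\le\tau(p_i)$. Hence, for $b\in B$,
$$\|E_{A_0}(bv_\lambda)\|_2^2=\sum_i\frac{|\tau(b\,p_{i,\lambda}^*)|^2}{\tau(p_i)}\le\sum_i\frac{\tau(|b|^2|p_{i,\lambda}|)\,\tau(|p_{i,\lambda}|)}{\tau(p_i)}\le\tau(|b|^2\chi_\lambda).$$
Altogether,
$$\sum_\lambda\|E_{A_0}(x_\lambda v_\lambda)\|_2^2\le\langle x\zeta_0,\zeta_0x\rangle.\tag{2.5}$$

Since $B$ is amenable, $L^2\langle M,e_B\rangle$ is weakly coarse. Thus $x\otimes y^{op}\mapsto\langle x\zeta_0y,\zeta_0\rangle$ is a state on $M\otimes_{\min}M^{op}$ which restricts to $\tau$ on both factors. Let $A_0$ run through an increasing sequence generating $A$, and take a weak$^*$ limit point of these states. Its GNS representation $(\mathcal H,\zeta)$ is a normal, weakly coarse bimodule, and $\zeta$ is $B$-central. The desired inequality is the limit of (2.5). $\square$

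## §3. Folding

From now on $\Gamma\curvearrowright X$ is an arbitrary free ergodic action. Let $Z=X\times(0,\infty)^\Gamma$, where the coordinates $t_g$ of the second factor are independent exponential variables of mean $1$. The group $\Gamma$ acts diagonally, with $(g^{-1}t)_k=t_{gk}$.

A measurable map $c:Z\to\Gamma$ defines maps $c_z:\Gamma\to\Gamma$ by $c_z(g)=g\,c(g^{-1}z)$. They satisfy $c_{sz}(sg)=s\,c_z(g)$. For a finite non-empty set $F\subset\Gamma$, put
$$N_{c,F}(z)=\#\{g\in\Gamma\mid c_z(gs)=c_z(s)\ \ \forall s\in F\}.$$
We say that the action $\Gamma\curvearrowright X$ *folds* if $\inf_c\int_Z N_{c,F}^{-1}=0$ for every $F$.

**Lemma 3.1.** *If the action folds, then none of (a), (b), (c) holds.*

*Proof.* We may use only maps $c$ with finite range. Indeed, replace the values of $c$ outside a finite set by the identity element. As the finite set increases to $\Gamma$, the lower limit of the new functions $N$ is at least $N_{c,F}$, pointwise.

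For such $c$, the points $g^{-1}z$, with $g$ as in the definition of $N_{c,F}(z)$, form the class of $z$ for a finite subrelation $\mathcal R_F$ of the orbit relation. This class has $N_{c,F}(z)$ elements. We let $c_z$ act coordinatewise on simplices $\mathbf g=(g_0,\dots,g_n)$. This is a chain map, and the usual prism operator
$$\mathbf g\mapsto\sum_{i=0}^n(-1)^i\big(g_0,\dots,g_i,c_z(g_i),\dots,c_z(g_n)\big)\tag{3.1}$$
is a chain homotopy between it and the identity, equivariant in the pair $(z,\mathbf g)$.

(a) Let $P=L^\infty Z\rtimes\Gamma$ and $C_n=P\otimes_{\mathbb C\Gamma}\mathbb C[\Gamma^{n+1}]$. Induction from $L\Gamma$ to $P$ is exact and preserves dimension, so $\beta^{(2)}_n(\Gamma)=\dim_PH_n(C_*)$ ([L], [S]). By equivariance, the formula
$$c_*(x\otimes\mathbf g)=\sum_{\mathbf g'}x\,1_{\{z\,\mid\, c_z(\mathbf g)=\mathbf g'\}}\otimes\mathbf g'$$
defines a $P$-linear chain map on $C_*$. By (3.1) it induces the identity on homology.

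Fix $\mathbf g\in F^{n+1}$. The module $C_n$ is free on the simplices $\mathbf g'$ whose first vertex is the identity element. In this basis, $c_*(1\otimes\mathbf g)$ has the finitely many non-zero coordinates $y_{\mathbf g'}=\sum_k1_{\{c_z(\mathbf g)=k\mathbf g'\}}u_k$. The dimension of the submodule it generates is the trace of the support of
$$\sum_{\mathbf g'}y_{\mathbf g'}y_{\mathbf g'}^*=\sum_{g}1_{\{c_z(g\mathbf g)=c_z(\mathbf g)\}}\,u_g .$$
This element is the indicator of a finite subrelation containing $\mathcal R_F$. Its support is the projection that averages over the classes, whose trace is at most $\int N_{c,F}^{-1}$.

Thus the homology classes of cycles supported on $F^{n+1}$ form a module of dimension at most $|F|^{n+1}\int N_{c,F}^{-1}$ for every $c$, hence of dimension $0$. These modules exhaust $H_n(C_*)$, so $\beta_n^{(2)}(\Gamma)=0$.

(b) Let $\omega:\Gamma^{n+1}\to\mathcal H_\pi$ be a bounded equivariant cocycle, and put $\omega_c(\mathbf g)=\int\omega(c_z(\mathbf g))\,dz$. Integrating (3.1) gives $\omega-\omega_c=d\kappa_c$, with $\kappa_c$ equivariant and $\|\kappa_c\|_\infty\le n\|\omega\|_\infty$.

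Fix $\mathbf g\in F^{n+1}$, a unit vector $\xi\in\mathcal H_\pi$ and $\delta>0$. Since $\pi$ is mixing, the number $K$ of elements $g$ with $|\langle\pi(g)\xi,\xi\rangle|>\delta$ is finite. For any finite non-empty $E\subset\Gamma$ and any scalars $\theta_g$ of modulus one, we have $\|\sum_{g\in E}\theta_g\pi(g)\xi\|^2\le\delta|E|^2+K|E|$. Therefore
$$\frac1{|E|}\sum_{g\in E}|\langle\xi',\pi(g)\xi\rangle|\le\|\xi'\|\,(\delta+K/|E|)^{1/2},\qquad\xi'\in\mathcal H_\pi .$$
If $g^{-1}z$ lies in the $\mathcal R_F$-class of $z$, then $c_{g^{-1}z}(\mathbf g)=g^{-1}c_z(\mathbf g)$. Averaging the integrand over $\mathcal R_F$-classes, we get
$$|\langle\omega_c(\mathbf g),\xi\rangle|\le\|\omega\|_\infty\Big(\delta+K\int N_{c,F}^{-1}\Big)^{1/2}.$$
Choose $F_j\uparrow\Gamma$ and $c_j$ with $\int N_{c_j,F_j}^{-1}\to0$. Then $\omega_{c_j}\to0$ pointwise weakly. Any pointwise weak limit point $\kappa$ of the $\kappa_{c_j}$ is bounded and equivariant, and $\omega=d\kappa$.

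(c) Let $F$ be a finite generating set containing the identity element $e$. The orbit relation of $Z$ is generated by the finite relation $\mathcal R_{\{e\}}$ together with the restrictions of the maps $z\mapsto s^{-1}z$, $s\in F$, to a transversal of $\mathcal R_F$. Indeed, if $z,z'$ are $\mathcal R_F$-equivalent, then both $(z,z')$ and $(s^{-1}z,s^{-1}z')$ belong to $\mathcal R_{\{e\}}$. So the cost of $\Gamma\curvearrowright Z$ is at most $1+|F|\int N_{c,F}^{-1}$ for every $c$, and hence equals $1$. The free action on $X$ is weakly equivalent to its product $Z$ with a Bernoulli action ([T1]). Since $\Gamma$ is finitely generated, the two have the same cost ([K], §10). $\square$

We next extract from the bimodule in Theorem 1.2 the mean from which the maps $c$ will be sampled. Identify $L^2M$ with $L^2(X\times\Gamma)$ by sending $\sum a_gu_g$ to the function $(x,g)\mapsto a_g(x)$. Let $D=L^\infty(X\times\Gamma)\subset\mathcal B(L^2M)$. This algebra contains $A$ and is normalized by the $u_s$, with $(u_sfu_s^*)(x,g)=f(s^{-1}x,s^{-1}g)$. For a state $\nu$ on $D$, put $(s\nu)(f)=\nu(u_s^*fu_s)$. For $b\in M$, we write $b=\sum_gb_gu_g$ with $b_g\in A$.

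**Lemma 3.2.** *Let $B\subset M$ be a Cartan subalgebra, and assume that a weakly coarse bimodule as in Theorem 1.2 exists. Then there is a state $\nu$ on $D$, with $\nu|_A=\tau$, having the following property. For every $s\in\Gamma$ and $\varepsilon>0$ there is $C>0$ such that*
$$\sum_{g\in\Gamma}(gs\,\nu-C\nu)(|b_g|^2f_g)\le\varepsilon\tag{3.2}$$
*for all $b\in\mathcal U(B)$ and all families $f_g\in D$ with $0\le f_g\le1$.*

*Proof.* Let $\mathcal H$ be the bimodule, $\zeta$ the $B$-central vector and $\mathcal H^A$ the space of $A$-central vectors. The closed span of $\mathcal H^AM$ is a sub-bimodule, so the projection of $\zeta$ onto it is non-zero and $B$-central. We replace $\zeta$ by this projection and $\mathcal H$ by the closed span of $M\zeta M$. Projections onto sub-bimodules preserve $A$-centrality, so the new $\mathcal H$ is the closed span of $\mathcal H^AM$. It is also separable.

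Let $\mathcal M\supset M$ be the commutant of the right action of $M$ on $\mathcal H$, with the semifinite trace $\operatorname{Tr}$ given by right $M$-dimension. Let $\mathcal N=A'\cap\mathcal M$. The algebra $A$ is central in $\mathcal N$, and the $u_g$ normalize $\mathcal N$.

For $v$ in the normalizer of $B$, the projection onto $\overline{v\zeta M}$ commutes with $B$ and has trace at most $1$. As $B$ is regular, these projections have supremum $1$. So there are projections $q_j\in B'\cap\mathcal M$ of finite trace with $q_j\uparrow1$.

In the same way, the subspaces $\overline{\eta M}$, $\eta\in\mathcal H^A$, give projections of finite trace in $\mathcal N$ increasing to $1$. Hence there is a non-singular $h\in L^1(\mathcal N,\operatorname{Tr})_+$. After multiplying $h$ by a positive function on $X$, we may assume that $\operatorname{Tr}(ha)=\tau(a)$ for $a\in A$.

By freeness, $\operatorname{Tr}(ku_g)=0$ for $k\in L^1(\mathcal N)$ and $g\ne e$. In particular $\operatorname{Tr}(h\,\cdot)=\tau$ on $M$. It follows that if $k\in L^1(\mathcal N)$ satisfies $0\le k\le\sigma_s(h)$, then
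$$\operatorname{Tr}(bkb^*y)=\sum_g\operatorname{Tr}\big(|b_g|^2\sigma_g(k)y\big),\qquad b\in M,\ y\in\mathcal N_+ .\tag{3.3}$$
Here the passage from finite Fourier sums to arbitrary $b$ uses $\|bk^{1/2}\|_{2,\operatorname{Tr}}\le\|b\|_2$.

By Arveson's theorem, the representation of $M\otimes_{\min}M^{op}$ on $\mathcal H$ extends to a unital completely positive map on $\mathcal B(L^2M)\otimes_{\min}M^{op}$. Its restriction to the first factor is an $M$-bimodular map $\Phi:\mathcal B(L^2M)\to\mathcal M$, and $\Phi(D)\subset\mathcal N$. Define $\nu(f)=\operatorname{Tr}(h\Phi(f))$. Then $(g\nu)(f)=\operatorname{Tr}(\sigma_g(h)\Phi(f))$.

Given $s$ and $\varepsilon$, write $\sigma_s(h)=k+k'$ with $k,k'\in L^1(\mathcal N)_+$, $k\le R$ for some $R<\infty$, and $\operatorname{Tr}(k')\le\varepsilon/2$. Let $p=1_{[\delta,\infty)}(h)$, so that $p\le h/\delta$. For $b\in\mathcal U(B)$, since $b$ commutes with $q_j$,
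$$\|(1-p)bk^{1/2}\|_{2,\operatorname{Tr}}\le\|(1-q_j)k^{1/2}\|_{2,\operatorname{Tr}}+R^{1/2}\|(1-p)q_j\|_{2,\operatorname{Tr}} .$$
Choosing first $j$ large and then $\delta$ small, we obtain
$$\operatorname{Tr}(bkb^*(1-p))\le\varepsilon/4\qquad\text{for all } b\in\mathcal U(B).\tag{3.4}$$

Put $T_g=|b_g|^2\Phi(f_g)$, so that $0\le T_g\le|b_g|^2$. Since $T_g\le2pT_gp+2(1-p)T_g(1-p)$, we have
$$\operatorname{Tr}(\sigma_g(k)T_g)\le\frac{2R}{\delta}\operatorname{Tr}(hT_g)+2\operatorname{Tr}\big(|b_g|^2\sigma_g(k)(1-p)\big).$$
By (3.3) and (3.4), the last terms add up to at most $\varepsilon/2$. By (3.3) again, $\sum_g\operatorname{Tr}(\sigma_g(k')T_g)\le\operatorname{Tr}(k')\le\varepsilon/2$. This proves (3.2) with $C=2R/\delta$. $\square$

## §4. Proof of the main results

*Proof of Theorem 1.2.* Assume $B$ is not unitarily conjugate to $A$. By Lemma 3.1, it is enough to show that the action folds. Fix a finite non-empty set $F\subset\Gamma$, an integer $r\geq 1$ and $\varepsilon>0$. Take $\nu$ as in Lemma 3.2, and $C$ such that (3.2) holds with $\varepsilon/|F|$ in place of $\varepsilon$, for all $s\in F$. Choose $\theta>0$ with $|F|\exp(-\theta)\le\varepsilon$, and put $L=2C\theta$.

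*Step 1: diffuse weights.* By Popa's criteria (A.1 in [P2] and §2 of [P3]), there are $b^j\in\mathcal U(B)$ with $\|b^j_g\|_2\to0$ for every $g$. For fixed $i$, it follows that $\sum_g\tau(|b^i_g|^2|b^j_g|^2)\to0$ as $j\to\infty$. Let $m_g\in A$ be the average of $|b^j_g|^2$ over $K$ sufficiently sparse values of $j$. Then $\sum_g\tau(m_g^2)\le2/K$. For $K$ large we thus have
$$r\,(L/\varepsilon)^{|F|}\int_X\max_gm_g\,d\mu\le\varepsilon.\tag{4.1}$$
Since the $b^j$ are unitaries,
$$\sum_gm_g=1=\sum_g\sigma_{g^{-1}}(m_g).\tag{4.2}$$

*Step 2: replacing the mean with a probability measure.* Consider the convex set of measurable maps $\rho:X\to\operatorname{Prob}(\Gamma)$, viewed as the normal states on $D$ that restrict to $\tau$ on $A$. For such a $\rho$, and a family $f=(f_{s,g})_{s\in F,g\in\Gamma}$ in $D$ with $0\le f_{s,g}\le1$, put
$$\mathcal L(\rho,f)=\sum_{s\in F}\sum_g(gs\,\rho-C\rho)(m_gf_{s,g}).$$
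Each term is bounded in absolute value by $(1+C)\tau(m_g)$. So $\mathcal L$ is affine in each variable, and continuous in $f$ on a product of weak$^*$ compact sets. We have $\mathcal L(\rho,f)=\rho(G_f)$, where
$$G_f=\sum_{s,g}\big(u_{gs}^*\,m_gf_{s,g}\,u_{gs}-C\,m_gf_{s,g}\big).$$
By (4.2), $G_f\in D$, and the tails of this series are dominated by elements of $A$ whose traces tend to $0$. Thus $\nu(G_f)$ can be computed term by term, and $\nu(G_f)\le\varepsilon$ by the choice of $C$. Since $\nu|_A=\tau$, we get
$$\inf_\rho\mathcal L(\rho,f)=\int_X\inf_{k\in\Gamma}G_f(x,k)\,d\mu(x)\le\nu(G_f)\le\varepsilon .$$
By the minimax theorem, there is a single $\rho$ with $\sup_f\mathcal L(\rho,f)\le2\varepsilon$. This means that
$$\sum_{s\in F}\int_X\sum_gm_g(x)\,\big\|\big((gs\,\rho)_x-C\rho_x\big)_+\big\|_1\,d\mu(x)\le2\varepsilon.\tag{4.3}$$

*Step 3: sampling.* We use the standard coupling by exponential clocks. If $\rho'\in\operatorname{Prob}(\Gamma)$, then almost surely $k\mapsto t_k/\rho'(k)$ has a unique minimizer. The minimizer has law $\rho'$, and the minimum is exponential of mean $1$.

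For $z=(x,t)$, let $c(z)$ be the minimizer for $\rho'=\rho_x$. Then $c_z(g)$ is the minimizer for $\rho'=(g\rho)_x$, with the same clocks $t$. Put
$$W(z)=\{k\in\Gamma\mid t_k\le L\rho_x(k)\}.$$
The expectation of $|W(z)|$ is at most $L$, so $|W(z)|\le L/\varepsilon$ outside a set of measure at most $\varepsilon$.

For a given $\rho'$, the minimizer $k$ belongs to $W(z)$ unless $t_k/\rho'(k)>\theta$ or $\rho'(k)>2C\rho_x(k)$. The probability that it does not belong to $W(z)$ is therefore at most
$$\exp(-\theta)+2\|(\rho'-C\rho_x)_+\|_1 .$$

Now choose $z=(x,t)\in Z$ at random, and then choose $g\in\Gamma$ with probability $m_g(x)$. Let $\ell_z(g)=(c_z(gs))_{s\in F}\in\Gamma^F$. By (4.3) and the choice of $\theta$, we have $\ell_z(g)\in W(z)^F$ outside an event of probability at most $5\varepsilon$.

The fiber of $\ell_z$ containing $g$ has $N_{c,F}(g^{-1}z)$ elements. So, for a given $z$, at most $r|W(z)|^{|F|}$ elements $g$ satisfy both $\ell_z(g)\in W(z)^F$ and $N_{c,F}(g^{-1}z)\le r$. Using (4.1), we conclude that the event $N_{c,F}(g^{-1}z)\le r$ has probability at most $5\varepsilon+\varepsilon+\varepsilon$.

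Finally, $m_g$ depends only on $x$, so by (4.2) the point $g^{-1}z$ is distributed according to the invariant measure of $Z$. Hence $\int N_{c,F}^{-1}\le7\varepsilon+1/r$, and the action folds. $\square$

*Proof of Theorem 1.1.* Let $B=L^\infty Y$. Take $v$ as in Lemma 2.1 and $(\mathcal H,\zeta)$ as in Lemma 2.2. We claim that $\zeta$ is not orthogonal to the $A$-central vectors.

Let $\Theta$ be the contraction on $L^2M$ given by $\langle\Theta x,y\rangle=\langle x\zeta,\zeta y\rangle$, and put $T=v^*\Theta v$. Lemma 2.2 says that $\Theta\ge\mathcal E(e_A)$, so $\varphi(T)>0$ by Lemma 2.1.

For a finite partition of unity $\mathcal P=\{p_i\}$ by projections in $A$, put $T_{\mathcal P}=\sum_ip_iTp_i$ and $\zeta_{\mathcal P}=\sum_ip_i\zeta p_i$. By (2.1), $\varphi$ is invariant under conjugation by $\mathcal U(A)$, so $\varphi(T_{\mathcal P})=\varphi(T)$.

For $a\in A$ we have $\|a\zeta_{\mathcal P}\|\le\|a\zeta\|=\|a\|_2$. Thus there is $d\in A$, with $0\le d\le1$, such that $\|a\zeta_{\mathcal P}\|=\|da\|_2$ for all $a\in A$. Then
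$$\langle T_{\mathcal P}a,a\rangle=\sum_i\langle vp_ia\zeta,\zeta vp_ia\rangle=\langle a\zeta_{\mathcal P},v^*\zeta va\rangle\le\|da\|_2\|a\|_2 .$$
The inequality between the two extreme terms extends to $a\in L^2A$. Expand $\eta_n$ along an orthonormal basis of its second leg. Cauchy–Schwarz and (2.3) then give
$$0<\varphi(T)=\varphi(T_{\mathcal P})\le\|d\|_2=\|\zeta_{\mathcal P}\| .$$
Along a refining sequence of partitions generating $A$, the vectors $\zeta_{\mathcal P}$ converge to the projection of $\zeta$ onto the $A$-central vectors. This proves the claim.

So Theorem 1.2 applies, and gives the unitary conjugacy under each of (a), (b), (c).

It remains to compare the $\ell^2$-Betti numbers. If $A$ and $B$ are unitarily conjugate, the actions are orbit equivalent, and the numbers agree by Gaboriau's theorem ([G]). Suppose they are not conjugate. The bimodule hypothesis of Theorem 1.2 is symmetric in $A$ and $B$, so that theorem applies to both actions. It shows that all $\ell^2$-Betti numbers of $\Gamma$ and of $\Lambda$ are zero. $\square$

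## §5. Some remarks

$1^\circ$. Some condition such as (a), (b) or (c) is needed for uniqueness. The group $\mathbb Z^2\rtimes SL_2(\mathbb Z)$ is properly proximal, and its profinite action on $\mathbb Z_p^2$ gives a factor with two non-conjugate group measure space Cartan subalgebras, $L^\infty(\mathbb Z_p^2)$ and $L(\mathbb Z^2)$ ([OP2]). These generate an amenable subalgebra $Q$, and the Jones projection in $L^2\langle M,e_Q\rangle$ is central for both. Lemmas 2.1 and 2.2 construct a substitute for this bimodule without having to find $Q$.

$2^\circ$. Theorem 1.1 falls short of the Popa–Vaes conjecture in three respects: the group is properly proximal, its action is weakly compact, and the second Cartan subalgebra comes from a group action. These assumptions serve only to construct the bimodule. By Theorem 1.2, the full conjecture is equivalent to the existence of such a bimodule for every Cartan subalgebra $B\subset L^\infty X\rtimes\Gamma$, whenever $\Gamma$ has a non-zero $\ell^2$-Betti number. (If $B=uAu^*$, the bimodule $L^2\langle M,e_A\rangle$ will do.)

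$3^\circ$. Uniqueness proofs based on the comultiplication, beginning with [PV1], usually need to control the position of $\Delta(A)$ in the second tensor factor. This calls for information on how the unknown algebra $L\Lambda$ sits in $M$. Lemma 2.1 involves only the first tensor factor. There, conjugation by $\Delta(v)$ coincides with conjugation by $v$ for all homogeneous $v$, and these unitaries generate $M$. This is why proper proximality of $\Gamma$ alone is sufficient.
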